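# Stable lattices of the Lubin–Tate elliptic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decompose the reduction modulo $\ell$ of the elliptic representations of $GL_n(K)$ that occur in the Lubin–Tate tower, for every $\ell\ne p$ and every cuspidal support. We classify all stable lattices of the generalized Steinberg representations. We do the same for the Lubin–Tate representations, in the exact range where all of them are multiplicity free modulo $\ell$. The lattices are the integer points of an explicit polyhedron, whose faces give the graphs of extensions.

## Introduction

Fix a $p$-adic field $K$ with residue field of order $q$, a prime $\ell\neq p$, and an integral irreducible cuspidal $\bar{\mathbb Q}_\ell$-representation $\pi$ of $GL_g(K)$. Write $\pi\{a\}=\pi\otimes|\det|^a$. For $s=t+b$ with $t\ge1$, the Lubin–Tate representation $LT_t(\pi,s)$ is the irreducible subrepresentation of
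$$\mathrm{St}_t(\pi\{-b/2\})\times \mathrm{Speh}_b(\pi\{t/2\}).$$
In particular $LT_s(\pi,s)=\mathrm{St}_s(\pi)$. Let $f$ be the number of unramified characters fixing $\pi$, and put $Q=q^f$ and $[n]=(Q^n-1)/(Q-1)$. Let $m$ be the least $n\geq1$ with $\ell\mid[n]$. This is the integer $m(\varrho)$ of Boyer [Bo1], who studied the reduction of $LT_t(\pi,s)$ and one of its lattices, obtained by parabolic induction. Our aim is to find all the lattices.

We first compute the constituents of the reduction and their multiplicities, with no hypothesis (Theorem 4.3.1). The $LT_t(\pi,s)$, $1\le t\le s$, are all multiplicity free modulo $\ell$ if and only if
$$m\ge3\quad\text{or}\quad s\le 2\ell .$$
Throughout this range we construct an explicit directed graph on the constituents, with a length attached to each arrow. We prove that **the stable lattices are in bijection with the integer functions $\phi$ on the vertices satisfying**
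$$0\le\phi(z')-\phi(z)\le \operatorname{length}(z\to z')\quad\text{for every arrow}$$
(Theorems 3.2.1, 5.2.1 and 5.3.1). The same holds for every $\ell$ when $t\in\{1,2,s-1,s\}$, hence for all generalized Steinberg representations. The non-split extensions in the reduction of a lattice are the arrows on which one of the two inequalities is an equality (Corollary 5.4.1). Boyer's lattice is $\phi=0$.

For $m=2$, $s>2\ell$ and $3\le t\le s-2$ we give no list. There the lattices are described only as the families of lattices stable under explicit matrices (Theorem 2.2.1 and Lemma 4.1.1). We show that whole projective spaces of lattices can then occur, so that the classification above fails (Proposition 5.5.1).

Three points of [Bo1] have to be modified.

- The graph of the induced lattice of $\mathrm{St}_s(\pi)$ is a chain only when $s<m(\ell+1)$.
- The count of constituents of $LT_t(\pi,s)$ given there holds when $m\ge3$ and $m\nmid s$, but not in general. For $m=3$, $LT_5(\pi,6)$ has five constituents rather than two.
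- The multiplicity one suggested there for elliptic representations fails already for the $LT_t(\pi,s)$, whose multiplicities are unbounded when $m=2$.

Among later works, [Bo2] uses two induced lattices of $\mathrm{St}_s(\pi)$. Dat decomposed the unipotent elliptic representations of $GL_s(K)$ when $q$ has order $s$ modulo $\ell$ [Da1], and when $q\equiv1$ and $\ell>s$ [Da2]. For finite general linear groups, Szechtman [Sz] studied a chain of Steinberg lattices and noted the failure of uniseriality.

Our method is to pass to the $q$-Schur algebra, adapting the finite group theory of Dipper, James and Takeuchi (see [BDK]). Several ingredients on that side are classical. The carry patterns of §3 come from the work of Doty, Krop and Thams on submodules of symmetric powers [Dt, Kr, Th]. Lemma 4.2.1 contains the theorem of Peel and James on hook Specht modules [Pe, Ja]. Classical hook Schur functors were studied by Kouwenhoven [Ko], and we claim no novelty for Theorem 4.3.1 as a statement on classical Schur algebras. The use of exponents follows Plesken [Pl]; for hook lattices of symmetric groups see [DH].

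## 1. Reminders

### 1.1. Lattices and exponents

Let $E$ be any sufficiently large finite extension of $\mathbb Q_\ell$. It has integers $\mathcal O$, uniformizer $\varpi$, residue field $\mathbb F$ and valuation $v$, with $v(\varpi)=1$. A bar denotes reduction modulo $\varpi$. Two stable lattices of an absolutely irreducible representation are isomorphic if and only if they are homothetic.

Let $\mathbf S$ be an $\mathcal O$-order with $\bar{\mathbf S}$ split, and let $L_0$ be an $\mathbf S$-lattice with $\bar L_0$ multiplicity free. Each constituent $z$ has a primitive idempotent $\mathbf e_z\in\mathbf S$, and $\mathbf e_zL_0$ has rank one. The *exponent* of a stable lattice $L\subset L_0\otimes E$ is the function $\phi_L$ defined by $\mathbf e_zL=\varpi^{-\phi_L(z)}\mathbf e_zL_0$. We use the following standard facts [Pl].

**(L1)** The lattice $L=\sum_z\mathbf S\mathbf e_zL$ is determined by $\phi_L$. Sums, intersections and homotheties correspond to maxima, minima and addition of constants.

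**(L2)** If $L'\subset L$, the multiplicity of $z$ in $L/L'$ is $\phi_L(z)-\phi_{L'}(z)$.

**(L3)** The module $N_z=\bar{\mathbf S}\mathbf e_z\bar L_0$ is the smallest submodule having $z$ as a constituent. If $z'$ occurs in $N_z$, then $\mathbf e_{z'}\mathbf S\mathbf e_zL_0=\mathbf e_{z'}L_0$, so $\phi_L(z)\le\phi_L(z')$ for every $L$.

### 1.2. The $q$-Schur algebra

Let $V=\bigoplus_{i=1}^s\mathcal Ox_i$. The Hecke algebra $\mathcal H$ of $\mathfrak S_s$, with $(T_i-Q)(T_i+1)=0$, acts on $V^{\otimes s}$ by the following rules on adjacent letters, where $i<j$:
$$x_ix_i\mapsto Qx_ix_i,\qquad x_ix_j\mapsto x_jx_i,\qquad x_jx_i\mapsto Qx_ix_j+(Q-1)x_jx_i .$$
Put $\mathbf S=\operatorname{End}_{\mathcal H}(V^{\otimes s})$. We identify weights that differ by zero parts, so that weights are compositions of $s$. Weight spaces of $V^{\otimes s}$ whose weights differ by a permutation are isomorphic $\mathcal H$-modules.

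Let $\alpha'$ be obtained from $\alpha$ by adding the parts $i$ and $i+1$. For a word $y$ of weight $\alpha$, let $y'$ be obtained by identifying these two letters. The *merge* sends $y$ to $Q^dy'$, where $d$ counts the pairs in which $x_{i+1}$ precedes $x_i$. The *split* sends a word of weight $\alpha'$ to the sum of the words of weight $\alpha$ above it.

**(S1)** Weight projections, splits and merges generate $\mathbf S$. Indeed, the weight projections and the divided powers of the Chevalley generators do [Du]. On each weight space such a divided power is, up to a unit, a split followed by a merge.

Let $S^a$ and $\Lambda^a$ be the largest torsion-free quotients of $V^{\otimes a}$ on which the $T_i$ act by $Q$ and by $-1$. Thus $x_jx_i=Qx_ix_j$ in $S^\bullet$ for $i<j$, while $\Lambda^\bullet$ has the usual relations. Put
$$e_0=m,\qquad e_k=\ell\ \ (k\ge1),\qquad m_k=e_0\cdots e_{k-1}\quad(m_0=1).$$
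A simple module of degree $n$ over $\mathbb F$ is *restricted* if it has the weight $(1^n)$. Equivalently, it is a submodule of $\bar V^{\otimes n}$; equivalently, it is a quotient. For $k\geq1$, the Frobenius twist $(-)^{(k)}$ takes modules for the parameter $1$ to modules for $Q$ and multiplies weights by $m_k$.

**(S2)** The algebra $\bar{\mathbf S}$ is split, and the characters of its simple modules $\mathsf L(\lambda)$ are linearly independent. The simple modules are exactly the products $\mathsf L_0\otimes \mathsf L_1^{(1)}\otimes \mathsf L_2^{(2)}\otimes\cdots$ with all $\mathsf L_k$ restricted, and the factors are unique [Do, §§3.2, 4.4].

Define $\tau_h(u)=1+\dots+u^h$ for $h<\ell$, and
$$\tau_{\ell-1+i+\ell h}(u)=(1+\dots+u^{\ell-1})(1+u^i)\,\tau_h(u^\ell)\qquad(0\le i<\ell),$$
where the factor $1+u^i$ is omitted if $i=0$.

**(S3)** Suppose $m=2$. Let $h=\lfloor (n-1)/2\rfloor$, and let $\epsilon$ be $1$ for $n$ even and $0$ for $n$ odd. Then
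$$\sum_j u^j[\bar\Lambda^{n-j}\otimes\bar\Lambda^j]=(1+u)^{1+\epsilon}\sum_{a=0}^hu^a\tau_{h-a}(u^2)[\mathsf L(2^a1^{n-2a})]+\epsilon u^{n/2}[(\bar\Lambda^{n/2})^{(1)}].$$
These are the two-column decomposition numbers, expressed through the tilting characters of quantum $GL_2$ [Do, §§3.4, 4.2].

### 1.3. Simple types

Let $G=GL_{sg}(K)$. Let $P$ be the standard parabolic subgroup with Levi factor $M=GL_g(K)^s$, and $J_P$ the normalized Jacquet functor.

By [BK1], $\pi$ is compactly induced from a representation $\tilde\lambda$ of a group $\tilde{\mathbf J}_0$. This group has a compact normal subgroup $\mathbf J_0$ with quotient $\mathbb Z$. The restriction $\tilde\lambda|_{\mathbf J_0}=\kappa_0\otimes\sigma$ has irreducible reduction, and $\sigma$ is a cuspidal representation of a finite group $GL_{f'}(\mathfrak k)$ with $|\mathfrak k|^{f'}=Q$.

There is an associated compact open subgroup $\mathbf J\subset G$, with a normal pro-$p$ subgroup $\mathbf J^1$ and quotient $\mathcal G=GL_{sf'}(\mathfrak k)$. It carries a representation $\kappa$ that is irreducible on $\mathbf J^1$. The exact functor $\mathbf K=\operatorname{Hom}_{\mathbf J^1}(\kappa,-)$ takes values in representations of $\mathcal G$. Its analogue $\mathbf K_M$ sends $\pi^{\otimes s}$ to $\sigma^{\otimes s}$.

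For a composition $\alpha$ of $s$, let $\mathcal P_\alpha=\mathcal M_\alpha\mathcal N_\alpha\subset\mathcal G$ be the standard parabolic subgroup with blocks $\alpha_if'$. We drop the index for $\alpha=(1^s)$. Let $Y$ and $Y_\alpha$ be the $\mathcal O$-representations of $\mathcal G$ and $\mathcal M_\alpha$ parabolically induced from $\sigma^{\otimes s}$.

**(K1)** The elements of $\mathbf K(\operatorname{Ind}_P^G\Pi)$ are supported on $P\mathbf J$, and restriction to $\mathbf J$ identifies this space with $\operatorname{Ind}_{\mathcal P}^{\mathcal G}\mathbf K_M(\Pi)$ [SZ, §5], [SS, §5]. Because of the support property, the statement passes from $E$-representations to lattices. It holds likewise for the standard parabolic subgroups containing $P$.

**(K2)** The functor $\mathbf K$ kills no irreducible subquotient of a product of $s$ unramified twists of $\bar\pi$ [MS2, §5.3].

**(K3)** One has $\operatorname{End}_{\mathcal G}(Y)=\mathcal H$ and $Y_{\mathcal N_\alpha}=\mathcal H\otimes_{\mathcal H_\alpha}Y_\alpha$, where $\mathcal H_\alpha$ is the parabolic subalgebra [BDK, Ch. 2–3]. We normalize the $T_i$ to act by $Q$ on the generic constituent of $Y_E$, which is $\mathbf K(\mathrm{St}_s(\pi))$ [SZ].

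**(K4)** The functor $\Pi\mapsto\operatorname{Hom}_{\mathcal G}(Y_E,\mathbf K\Pi)$ is an equivalence from the Bernstein block of $\mathrm{St}_s(\pi)$ to modules over the affine Hecke algebra $\mathcal H_E\otimes E[Z_1^{\pm1},\dots,Z_s^{\pm1}]$, where $QZ_{i+1}=T_iZ_iT_i$. The Jacquet projection identifies this space with $\operatorname{Hom}_{\mathbf J_0^s}(\tilde\lambda^{\otimes s},J_P\Pi)$. The $Z_i$ act there as the generators of $(\tilde{\mathbf J}_0/\mathbf J_0)^s$, with value $Q^{-a_i}$ on $\bigotimes_i\pi\{a_i\}$. See [BK1, §§5.5–5.6, 7.5–7.6] and [BK2, §7].

## 2. From $GL_n(K)$ to the $q$-Schur algebra

### 2.1. Degenerate Whittaker vectors

Consider the character of the upper unitriangular subgroup of $\mathcal G$ that is trivial on $\mathcal N_\alpha$ and standard non-degenerate on each block of $\mathcal M_\alpha$. Let $\gamma_\alpha\in\mathcal O[\mathcal G]$ be its idempotent. The next lemma is a form of the Morita theorem of [BDK].

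**2.1.1. Lemma.** *There are $\mathcal H$-isomorphisms $\gamma_\alpha Y\simeq(V^{\otimes s})_\alpha$ under which $\bigoplus_{\alpha,\alpha'}\gamma_\alpha\mathcal O[\mathcal G]\gamma_{\alpha'}$ maps onto $\mathbf S$. No simple subquotient of $\bar Y$ is killed by all the $\gamma_\alpha$.*

*Proof.* Mackey's formula gives $\gamma_{(s)}\operatorname{Ind}_{\mathcal P_\alpha}^{\mathcal G}Z\simeq\gamma_\alpha Z$, functorially in $Z$. Hence $\gamma_\alpha Y_\alpha$ has rank one, and $\mathcal H_\alpha$ acts on it by $T_i\mapsto Q$. The isomorphisms now follow from (K3).

For surjectivity, (S1) and (K3) reduce us to the split and the merge between $(s)$ and $\alpha=(a,s-a)$. Each generates a module of homomorphisms of rank one. It therefore suffices to find a map in each direction that is nonzero modulo $\varpi$.

Let $Z\subset\bar Y$ be generated by $\gamma_{(s)}\bar Y$, and let $Z'$ be the image of $Z_{\mathcal N_\alpha}\to\bar Y_\alpha$. Since $Z\subset\operatorname{Ind}Z'$, we have $\gamma_\alpha Z'\ne0$, hence $\gamma_\alpha Z\neq0$. This gives the split. The same argument for the contragredient of $Y$ and the inverse characters gives the merge, by transposition.

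Finally, the cuspidal support of a simple subquotient of $\bar Y$ lies on some $\mathcal M_\alpha$, and cuspidal representations of finite general linear groups are generic. ∎

### 2.2. Comparison of lattices

Sending $Z_1$ to $1$ defines a homomorphism from the affine Hecke algebra onto $\mathcal H_E$. For a partition $\lambda$ of $s$, let $\pi_\lambda$ correspond under (K4) to the pullback of the Specht module of shape $\lambda$.

The $Z_i$ act on that module as Jucys–Murphy elements. So $J_P\pi_\lambda$ is the sum, over standard tableaux, of the $\bigotimes_i\pi\{-a_i\}$, where $a_i$ is the content of the box containing $i$. By Frobenius reciprocity,
$$LT_t(\pi,s)=\pi_{(t,1^b)}\{(t-1-b)/2\}.$$
The twist does not affect lattices. Put $\mathcal F=\bigoplus_\alpha\gamma_\alpha\mathbf K$, the sum being over the weights of $V^{\otimes s}$.

**2.2.1. Theorem.** *For every $\lambda$, $\mathcal F(\pi_\lambda)$ is the simple $\mathbf S_E$-module of highest weight $\lambda$, and $\mathcal F$ is a bijection from $G$-stable lattices to $\mathbf S$-stable lattices. For each lattice $L$, it identifies the subrepresentations of $\bar L$ with the submodules of $\mathcal F(\bar L)$. Non-isomorphic constituents remain non-isomorphic.*

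*Proof.* Let $\Pi$ correspond to the pullback of the regular module $\mathcal H_E$. It contains every $\pi_\lambda$ and has a commuting action of $\mathcal H$. By (K1), $\mathbf K\Pi$ has only constituents of $Y_E$, so $\mathbf K\Pi=Y_E$.

We claim that some $G$-stable lattice $L\subset\Pi$ has $\mathbf KL=Y$. By (K4), $J_P\Pi$ is compactly induced from $\tilde\lambda^{\otimes s}\otimes\mathcal H_E$. The images of the $Z_i^{\pm1}$ lie in $\mathcal H$. So $\mathcal H$ defines an $M$-stable lattice $L_M\subset J_P\Pi$, with $\mathbf K_ML_M=\sigma^{\otimes s}\otimes\mathcal H=Y_{\mathcal N}$. Put $L=\Pi\cap\operatorname{Ind}_P^GL_M$. By (K1),
$$\mathbf KL=Y_E\cap\operatorname{Ind}_{\mathcal P}^{\mathcal G}Y_{\mathcal N}.$$
As $Y$ is induced, the map $Y\to\operatorname{Ind}Y_{\mathcal N}$ is a split injection. This proves the claim.

The representation $\kappa|_{\mathbf J^1}$ cuts out a factor $\operatorname{End}(\kappa)\otimes\mathcal O[\mathcal G]$ of the Hecke algebra of $\mathbf J$. Thus $\gamma_\alpha\mathbf K$ is multiplication by an idempotent $\tilde\gamma_\alpha$ of the Hecke algebra $A$ of $G$ over $\mathcal O$. The algebra $B=\bigoplus\tilde\gamma_\alpha A\tilde\gamma_{\alpha'}$ preserves $\mathcal F(L)=V^{\otimes s}$ and commutes with $\mathcal H$. Its image therefore lies in $\mathbf S$, and by Lemma 2.1.1 it equals $\mathbf S$. Schur–Weyl duality now identifies $\mathcal F(\pi_\lambda)$.

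Every $B$-submodule of $\mathcal F(\pi_\lambda)$ is the image under $\mathcal F$ of the $A$-submodule it generates. By (K2) and Lemma 2.1.1, $\mathcal F$ kills no constituent of $\bar L$, so $\mathcal F$ is also injective on lattices. Subrepresentations of a reduction correspond to intermediate lattices. Lastly, a simple $A$-module not killed by $\mathcal F$ is determined by its image, as for any idempotent truncation. ∎

From now on we work with $\mathbf S$-modules.

## 3. Study of the reduction modulo $\ell$ of $\mathrm{St}_s(\pi)$

### 3.1. Levels

Put $w_k=v([m_k]/[m_{k-1}])$. Then $w_1=v([m])$ and $w_k=v(\ell)$ for $k\geq2$. Moreover $v([n])$ is the sum of the $w_k$, $k\geq1$, with $m_k\mid n$.

**3.1.1. Definitions.** Let $\mathcal C_s$ be the set of sequences $c=(c_1,c_2,\dots)$ of natural numbers such that, with $c_0=s$,
$$i_k(c):=c_k-e_kc_{k+1}\ge0\quad\text{for all }k\geq0 .$$
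We order it componentwise, write $\delta_k$ for the unit vectors, and put $|c|=\sum_{k\ge1} w_kc_k$.

- The weight $\alpha(c)$ has $i_0(c)$ parts $m_0$, then $i_1(c)$ parts $m_1$, and so on.
- The *stage* $k(c)$ is the least $k$ with $i_k(c)>0$, and $n(c)=i_{k(c)}(c)$.
- A weight $\alpha$ has *level* $c(\alpha)$, where $c_k(\alpha)=\sum_i\lfloor\alpha_i/m_k\rfloor$. Its *stage* is the largest $k$ such that $m_k$ divides all its parts.
- The *level* of a simple module $\bigotimes \mathsf L_k^{(k)}$ is the $c$ with $i_k(c)=\deg \mathsf L_k$. Its stage is $k(c)$.

We have $v(\prod_i[\alpha_i]!)=|c(\alpha)|$. The set $\mathcal C_s$ is stable under minima. If $c\le c'$, one passes from $c$ to $c'$ by unit steps inside $\mathcal C_s$, by raising at each step the first coordinate at which they differ.

A weight of $\bigotimes \mathsf L_k^{(k)}$ has the form $\alpha=\sum m_k\alpha^k$, and $\lfloor\alpha_i/m_k\rfloor\ge\sum_{h\ge k}\alpha_i^hm_h/m_k$. Equality everywhere forces the $\alpha_i^k$ to be the digits of $\alpha_i$. Hence:

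**(W)** The weights of a simple module of level $c$ have level $\ge c$. Its weight space at $\alpha(c)$ is $\bigotimes_k(\mathsf L_k)_{(1^{i_k})}$, which is nonzero.

*Remark.* As $\mathbf K$ commutes with Jacquet functors [MS1, §5], $(i_1(c),i_2(c),\dots)$ is the level of cuspidality of [Bo1].

### 3.2. Lattices and irreducible constituents

**3.2.1. Theorem.** *For every $\ell\ne p$, the stable lattices of $\mathrm{St}_s(\pi)$ are in bijection with the functions $\psi:\mathcal C_s\to\mathbb Z$ such that*
$$0\le\psi(c+\delta_k)-\psi(c)\le w_k\quad\text{whenever }c,\ c+\delta_k\in\mathcal C_s .$$
*The corresponding $\mathbf S$-lattice is $S^s_\psi=\bigoplus_\alpha\varpi^{-\psi(c(\alpha))}\mathcal Ox^\alpha$.*

*Proof.* A stable lattice has the form $\bigoplus\varpi^{-\phi(\alpha)}\mathcal Ox^\alpha$. Merging two parts $a,a'$ sends $x^\alpha$ to $x^{\alpha'}$, and splitting sends $x^{\alpha'}$ to $\binom{a+a'}{a}_Qx^\alpha$. By (S1), stability means that
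$$0\le\phi(\alpha')-\phi(\alpha)\le|c(\alpha')|-|c(\alpha)|\tag{1}$$
for every merge. Since $c(\alpha)\le c(\alpha')$, each $S^s_\psi$ satisfies (1).

Conversely, take a stable lattice. Then $\phi$ is invariant under permutations, because an isomorphism in $\mathbf S$ between two weight spaces respects both this lattice and $S^s$. Split each part of $\alpha$ into parts $m_k$ according to its digits. This does not change the level, so by (1) it does not change $\phi$. Thus $\phi(\alpha)$ depends only on $c(\alpha)$. Merging $e_{k-1}$ parts equal to $m_{k-1}$ gives the stated inequalities. ∎

Taking $\psi$ with values in $\{-1,0\}$ gives the following.

**3.2.2. Corollary.** *The submodules of $\bar S^s$ correspond to the upper subsets of $\mathcal C_s$. Its constituents $\Sigma_c$ are spanned by the monomials of level $c$. It is uniserial if and only if $s<m(\ell+1)$.*

For the last assertion, $\mathcal C_s$ is a chain when $s<m(\ell+1)$. Otherwise it contains the incomparable elements $(\ell+1,0,\dots)$ and $(\ell,1,0,\dots)$.

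Let $B^a$ be the constituent of level $0$ of $\bar S^a$. It is restricted, and its basis consists of the monomials with all exponents $<m$. Let $B_k^a$ be its analogue for the parameter $Q^{m_k}$, where the bound is $e_k$. Comparing characters gives $\Sigma_c=\bigotimes_k(B_k^{i_k(c)})^{(k)}$.

## 4. Study of the reduction modulo $\ell$ of $LT_t(\pi,s)$

### 4.1. The de Rham complex

Put $\Omega^j=S^{s-j}\otimes\Lambda^j$. For a weight $\alpha$ with $\rho$ parts, let $F_\alpha$ be free on $\xi_1,\dots,\xi_\rho$. We identify $\Omega_\alpha$ with $\Lambda F_\alpha$ by sending the ordered monomial with exterior part $x_I$ to $\xi_I$. We often omit the sign $\wedge$. Set
$$\eta_i=Q^{-(\alpha_{i+1}+\dots+\alpha_\rho)}\xi_i,\qquad\theta_i=[\alpha_i]\xi_i,\qquad\theta=\sum\theta_i .$$
Let $\varepsilon$ be the linear form with $\varepsilon(\eta_i)=1$, and put $R_\alpha=\ker\varepsilon$. Then $\varepsilon(\theta)=[s]$.

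**4.1.1. Lemma.** *The merge of the parts $a=\alpha_i$ and $a'=\alpha_{i+1}$ acts on $\Omega$ as $\Lambda(\mu)$, and the split acts as $\binom{a+a'}a_Q\Lambda(\varsigma)$. Here*
$$\mu(\eta_i)=\mu(\eta_{i+1})=\eta',\qquad\varsigma(\theta')=\theta_i+\theta_{i+1},$$
*where $\eta',\theta'$ belong to the merged part, and the other basis vectors are fixed.*

*Proof.* The definitions show that the merge sends $1,\xi_i,\xi_{i+1},\xi_i\xi_{i+1}$ to $1,Q^{a'}\xi',\xi',0$. The split sends $1$ to $\binom{a+a'}a_Q$, and $\xi'$ to $\binom{a+a'-1}{a-1}_Q\xi_i+\binom{a+a'-1}{a}_Q\xi_{i+1}$. The other letters play no role. ∎

Both $\mu$ and $\varsigma$ preserve $\theta$ and $\varepsilon$. Hence $d=\theta\wedge-$ and the contraction $\partial$ with $\varepsilon$ are $\mathbf S$-linear, and $d\partial+\partial d=[s]$. Define
$$\nabla=\Omega^b\cap\ker\partial=\partial\,\Omega^{b+1},\qquad\nabla_\alpha=\Lambda^bR_\alpha .$$
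Its character is the Schur function of $(t,1^b)$, so $\nabla_E$ corresponds to $LT_t(\pi,s)$.

*Remark.* The induced lattice of $\mathrm{St}_t(\pi)$ in [Bo1] is a quotient of a product of lattices in twists of $\pi$. So is the lattice of $\mathrm{Speh}_b(\pi)$. By (K1), $\mathcal F$ sends their product to $S^t\otimes\Lambda^b$. Boyer's lattice is the intersection of this product with $LT_t(\pi,s)$, so it corresponds to $\nabla$.

### 4.2. Exterior powers of the reflection module

Suppose that $\alpha$ begins with $n$ parts equal to $m_k$. Put $e=e_k$, and let $\zeta$ be the image of $Q^{m_k}$ in $\mathbb F$. In $\bar F_\alpha$ and its dual, for $1\le i<n$, set
$$\beta_i=\eta_i-\eta_{i+1},\quad\beta_i^\vee=\eta_i^*-\zeta\eta_{i+1}^*,\quad R_n=\langle\beta_1,\dots,\beta_{n-1}\rangle,\quad\vartheta_n=\xi_1+\dots+\xi_n .$$
The vector $\vartheta_n$ spans the common kernel of the $\beta_i^\vee$ in $\langle\xi_1,\dots,\xi_n\rangle$. It lies in $R_n$ if and only if $e\mid n$. Put $U_n=R_n/(R_n\cap\mathbb F\vartheta_n)$.

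Let $p_i=\beta_i\otimes\beta_i^\vee$ act on $\Lambda\bar F_\alpha$ as a derivation. By Lemma 4.1.1, merging and then splitting the parts $i,i+1$ acts as $\binom{2m_k-1}{m_k}_Q(1+\zeta-p_i)$. The binomial coefficient is a unit, by the formula for $v(\prod[\alpha_i]!)$. So $p_i$ is induced by an element of $\mathbf S$. For $\alpha=(1^n)$, the $Q-p_i$ are the Hecke generators acting on this weight space. Let $\mathfrak g$ be the Lie algebra generated by the $p_i$ on $R_n$.

**4.2.1. Lemma.**

1. *If $e\ge3$, then $\mathfrak g=\operatorname{Hom}(U_n,R_n)$.*
2. *If $e=2$ and $\ell$ is odd, then $\langle\beta_i,-\rangle=\beta_i^\vee$ defines an alternating form on $R_n$, which is symplectic on $U_n$. The algebra $\mathfrak g$ is spanned by the maps $\langle y,-\rangle y$, $y\in R_n$.*
3. *Suppose $e\ge3$, or $b\le1$, or $b\ge n-2$. The only possible proper nonzero $\mathfrak g$-stable subspace of $\Lambda^bR_n$ is $\vartheta_n\Lambda^{b-1}R_n$, when $e\mid n$.*

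*Proof.* The value $\beta_i^\vee(\beta_j)$ is $-1$, $1+\zeta$, $-\zeta$ for $j=i-1,i,i+1$, and zero otherwise.

(1) Here $\ell$ is odd and $p=p_i/(1+\zeta)$ is an idempotent of rank one. For $X\in\mathfrak g$ we have $[p,X]=pX-Xp$ and $[p,[p,X]]\equiv pX+Xp$ modulo $\mathbb Fp$. Thus $pX\in\mathfrak g$. So $\mathfrak g$ contains all products of the $p_i$, hence all $\beta_i\otimes\beta_j^\vee$.

(2) Write $p_i=\beta_i^2$ in the symmetric square of $R_n$, with its Poisson bracket. Up to nonzero scalars, $[\beta_i\beta_j,\beta_{j+1}^2]=\beta_i\beta_{j+1}$ for $i\le j$. So all products $\beta_i\beta_j$ are obtained.

(3) If $e\ge3$, the $\Lambda^jU_n$ are simple under $\mathfrak{gl}(U_n)$. If moreover $e\mid n$, any vector outside $\vartheta_n\Lambda^{b-1}R_n$ is sent to a nonzero vector inside it by some element of $\operatorname{Hom}(U_n,\mathbb F\vartheta_n)$. For $b=1$ and any $e$, a vector outside $\mathbb F\vartheta_n$ generates one $\beta_i$, and then all of them. The case $b=n-2$ follows by duality, and in the remaining cases the dimension is at most one. ∎

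### 4.3. Irreducible constituents

The maps $d$ and $\partial$ descend to the quotient $\Theta_n^j=B^{n-j}\otimes\bar\Lambda^j$ of the complex $\bar\Omega$ of degree $n$. For $n\geq1$, let $\epsilon$ be $1$ if $m\mid n$ and $0$ otherwise, and put
$$D(n,j)=\partial d\,(\Theta_n^{j+\epsilon}).$$
Let $D_k(n,j)$ be the same module for the parameter $Q^{m_k}$, so that $\epsilon=1$ now means $e_k\mid n$. For $c\in\mathcal C_s$ of stage $k$, put
$$D(c,j)=D_k(n(c),j)^{(k)}\otimes\bigotimes_{h>k}(B_h^{i_h(c)})^{(h)} .$$
Let $r$ be the largest integer with $m_r\mid s$. Then $k(c)\le r$, and $e_{k(c)}$ divides $n(c)$ exactly when $k(c)<r$.

**4.3.1. Theorem.** *For every $\ell\neq p$, the reduction of $LT_t(\pi,s)$ corresponds to*
$$[\bar\nabla]=\sum_{c\in\mathcal C_s}[D(c,b)]+\sum_{c\in\mathcal C_s,\ k(c)<r}[D(c,b-1)] .$$
*The module $D_k(n,j)$ is nonzero exactly for $0\le j\le n-1-\epsilon$. If $e_k\ge3$, these modules are simple, restricted and pairwise non-isomorphic. If $e_k=2$, then, with $h=\lfloor(n-1)/2\rfloor$,*
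$$\sum_ju^j[D_k(n,j)]=\sum_{a=0}^hu^a\tau_{h-a}(u^2)[\mathsf L(2^a1^{n-2a})].\tag2$$

In both cases the constituents of $D_k(n,j)$ are restricted. By (S2), the theorem thus gives all constituents of $\bar\nabla$ with their multiplicities, and those of $D(c,j)$ have level $c$.

*Proof.* We first work at stage $0$, with $e=m$. The weights of $\Theta_n$ have all parts $\le e$. The weight space at $\alpha$ is $\xi_I\Lambda F'$, where $I$ indexes the parts equal to $e$ and $F'$ is spanned by the other $\xi_i$. Up to sign, $d$ and $\partial$ act through the components of $\theta$ and $\varepsilon$ on $F'$.

If $F'\ne0$, these components are nonzero and pair to $[n]$. For $e\nmid n$, the weight space is then the direct sum of the image of $\partial d$ and its isomorphic image under $d$. For $e\mid n$, it is free over the exterior algebra on $d$ and $\partial$. If $F'=0$, it is a line killed by both maps. Therefore
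$$\sum_ju^j[\Theta_n^j]=(1+u)^{1+\epsilon}\sum_ju^j[D(n,j)]+\epsilon u^{n/e}[(\bar\Lambda^{n/e})^{(1)}].\tag3$$
We also see that no weight of $D(n,j)$ is divisible by $e$, and that its weight space at $(1^n)$ is $\Lambda^jU_n$.

The module $D(n,j)$ is both a submodule and a quotient of $\Theta_n^{j+\epsilon}$, which is both a submodule and a quotient of $\bar V^{\otimes n}$. So all its simple submodules and simple quotients are restricted. It is consequently zero if $\Lambda^jU_n=0$, and simple if $\Lambda^jU_n$ is simple. For $e\ge3$ we conclude by Lemma 4.2.1(1). For $e=2$ we have $B^a\simeq\bar\Lambda^a$, and (2) follows from (3) and (S3). The same arguments apply to the parameters $Q^{m_k}$.

Summed over all degrees, the character of $\sum u^j\Omega^j$ is
$$\prod_i\frac{1+ux_i}{1-x_i}=\Big(\sum_{n,j}u^j\operatorname{ch}\Theta_n^j\Big)\prod_i\frac1{1-x_i^e}.$$
The term $n=0$ and the last terms of (3) contribute $\prod(1+ux_i^e)/(1-x_i^e)$, to which the same expansion applies at the next stage. Expand the symmetric powers by §3.2. In degree $s$, the weights of stage $k$ then contribute
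$$(1+u)^{1+\epsilon}\sum_{k(c)=k}\sum_ju^j\operatorname{ch}D(c,j),$$
with $\epsilon=1$ if $k<r$ and $\epsilon=0$ if $k=r$. As $(\Omega,\partial)$ is exact, dividing by $1+u$ gives the theorem. ∎

The proof shows that all weights of $D(c,j)$ have stage $k(c)$. It also shows that, for $\alpha$ of stage $k<r$ with $\rho$ parts,
$$\sum_{k(c)=k}\dim D(c,j)_\alpha=\binom{\rho-2}j.\tag4$$

**4.3.2. Corollary.** *The $LT_t(\pi,s)$, $1\le t\le s$, are all multiplicity free modulo $\ell$ if and only if $m\ge3$ or $s\le2\ell$. For $m=2$ the multiplicities are unbounded as $s$ grows.*

*Proof.* If $m\ge3$, then $\ell$ is odd and all $e_k\ge3$. If $e_k=2$, the parity of $a$ in (2) separates $D(c,b)$ from $D(c,b-1)$. The coefficients of $\tau_h$ equal $1$ for $h<\ell$, while $\tau_\ell$ has a coefficient $2$. This gives the criterion. For $h=\ell+\dots+\ell^N$ we have $\tau_h(1)=(2\ell)^N$ and $h+1<2\ell^N$, so some coefficient exceeds $2^{N-1}$. ∎

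## 5. The stable lattices of $LT_t(\pi,s)$

In §§5.1–5.3 we assume that $b\ge1$ and that $\bar\nabla$ is multiplicity free. Exponents are taken relative to $\nabla$.

### 5.1. Construction of lattices

For a constituent $z$ of level $c$ and stage $k$, put
$$c^+(z)=c-b(\delta_1+\dots+\delta_k),\qquad c^-(z)=c-(b+1)(\delta_1+\dots+\delta_k).$$
Put $\nu'(z)=0$ if $z$ occurs in $D(c,b)$, and $\nu'(z)=w_{k+1}+\dots+w_r$ otherwise. Finally put
$$\nu(z)=|c^+(z)|+\nu'(z).$$

**5.1.1. Lemma.** *For $j\geq1$, a constituent of level $c$ of $\Sigma_{c'}\otimes\bar\Lambda^j$ satisfies $c'=c-j(\delta_1+\dots+\delta_{k(c)})$. The lattices*
$$\nabla_E\cap(S^t_\psi\otimes\Lambda^b)\quad\text{and}\quad\partial(S_\psi^{t-1}\otimes\Lambda^{b+1})$$
*have exponents $\psi\circ c^+$ and $\psi\circ c^-$ respectively.*

*Proof.* In the Grothendieck group, $\Sigma_{c'}\otimes\bar\Lambda^j$ is the product of $\Theta^j_{i_0(c')+j}$ and the twisted factors of $\Sigma_{c'}$. A restricted constituent of the first factor gives $k(c)=0$ and $c=c'$. By (3), the only other possible constituent is $(\bar\Lambda^j)^{(1)}$. In that case $c_1=c_1'+j$, and we repeat the argument at the next stage.

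Fix $z$ and normalize $\psi$ by $\psi(c^+(z))=0$. Then $(S^t_\psi+S^t)/(S^t_\psi\cap S^t)$ does not involve $\Sigma_{c^+(z)}$, so its product with $\Lambda^b$ does not involve $z$. Hence $\mathbf e_z(S^t_\psi\otimes\Lambda^b)=\mathbf e_z\Omega^b$. Intersecting with $\nabla_E$ gives the first exponent. The second follows in the same way from $\nabla=\partial\Omega^{b+1}$. ∎

Let $\operatorname{pr}=\partial d/[s]$ be the projection of $\Omega_E$ onto $\ker\partial$. It is the algebra map induced by the projection of $F_\alpha\otimes E$ along $\theta$. Put $\nabla'=\operatorname{pr}\Omega^b$.

**5.1.2. Lemma.** *The exponent of $\nabla'$ is $\nu'$. If $\phi$ is the exponent of a stable lattice, so is $\nu-\phi$.*

*Proof.* For $\alpha$ of stage $k$, the module $\operatorname{pr}(F_\alpha)/R_\alpha$ is generated by $\eta_1-\theta/[s]$. Its length is $v([s])-\min_iv([\alpha_i])=w_{k+1}+\dots+w_r$. The length of $\nabla'_\alpha/\nabla_\alpha$ is $\binom{\rho-2}{b-1}$ times this number. The first assertion follows from (4), (L2) and the independence of characters.

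Make the $\eta_i$ orthogonal, with $(\theta_i,\eta_i)=1$. Then $\mu$ and $\varsigma$ are adjoint, and $R_\alpha$ is orthogonal to $\theta$. Equip $\Omega_\alpha\otimes E$ with the induced form multiplied by $\prod[\alpha_i]!$. Splits and merges are now adjoint, so the dual $L^\#$ of a stable lattice is stable. Duality reverses relative lengths in each weight space. Hence $\phi_{L^\#}=\phi_{\nabla^\#}-\phi_L$.

The norm of $\xi_I$ is a unit times $\prod_i[\alpha_i]!/\prod_{i\in I}[\alpha_i]$. So the dual of $\Omega^b$ is $S^t_{|\cdot|}\otimes\Lambda^b$, and $\nabla^\#$ is its image under $\operatorname{pr}$. The proof of Lemma 5.1.1 then gives $\phi_{\nabla^\#}=|c^+|+\nu'=\nu$. ∎

For a level $c$ with $n=n(c)>b$, put $X_c=\Lambda^bR_n\subset\bar\nabla_{\alpha(c)}$. For $z$ of level $c$, put $X_z=(N_z)_{\alpha(c)}$.

**5.1.3. Lemma.** *The space $X_c$ is the $\alpha(c)$-weight space of a submodule of $\bar\nabla$, whose constituents having this weight are exactly those of level $c$. In particular $X_z$ is a nonzero $\mathfrak g$-stable subspace of $X_c$. A submodule containing $X_z$ has $z$ as a constituent.*

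*Proof.* Let $Z\subset\bar S^t$ be spanned by the monomials of level $\ge c^+(z)$, and put $N=\bar\nabla\cap(Z\otimes\bar\Lambda^b)$. Then $X_c\subset N$. Let a constituent of $N$ of level $c'$ have the weight $\alpha(c)$. Then $k(c')=k(c)$, and $c'\le c$ by (W), while $c'\ge c$ by Lemma 5.1.1. So $c'=c$.

By (W), the constituents of level $c$ contribute $\binom{n-1}b=\dim X_c$ to this weight in total. They therefore all occur in $N$, and $N_{\alpha(c)}=X_c$. Finally, if $N'\supset X_z$, then $N_z/(N_z\cap N')$ lacks the weight $\alpha(c)$, so it does not involve $z$. ∎

Let $\Gamma$ be a directed graph on the constituents. The *length* of an arrow $z\to z'$ is $\nu(z')-\nu(z)$. An integer function $\phi$ is *admissible* if, on every arrow,
$$0\le\phi(z')-\phi(z)\le\nu(z')-\nu(z).$$
A walk is *extremal* for a function if the function grows by the length along each arrow crossed forwards, and is constant along each arrow crossed backwards.

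**5.1.4. Lemma.** *Suppose that:*

- *(a) for each arrow $z\to z'$, the module $N_z$ involves $z'$;*
- *(b) any two vertices are joined, in one order or the other, by a walk that is extremal for the exponent of some stable lattice.*

*Then $L\mapsto\phi_L$ is a bijection from stable lattices to admissible functions.*

*Proof.* By (a) and (L3), applied to $\phi_L$ and to $\nu-\phi_L$, every exponent is admissible.

Let $\phi$ be admissible. A walk from $z'$ to $z$ that is extremal for $\phi_L$ gives
$$\phi(z)-\phi(z')\le\phi_L(z)-\phi_L(z').$$
The reversed walk is extremal for $\nu-\phi_L$. After scaling, we thus have for every ordered pair a lattice $L_{z,z'}$ whose exponent equals $\phi$ at $z$ and is at most $\phi$ at $z'$. The lattice $\sum_z\bigcap_{z'}L_{z,z'}$ has exponent $\phi$. ∎

### 5.2. The classification for $m\ge3$ and for extreme hooks

Assume that $m\ge3$, or $b=1$, or $t\le2$. Then Lemma 4.2.1(3) applies at every level. By the proof of Theorem 4.3.1, the following modules are simple and distinct, and they are the constituents of $\bar\nabla$:

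- for $k(c)<r$: $z_c^-=D(c,b)$ if $n(c)\ge b+2$, and $z_c^+=D(c,b-1)$ if $n(c)\ge b+1$;
- for $k(c)=r$: $z_c^-=z_c^+=D(c,b)$ if $n(c)\ge b+1$.

Let $\Gamma$ have the following arrows whenever both ends exist, where $k=k(c)$.

| Type | Arrow | Condition | Length |
|---|---|---|---|
| I | $z_c^\pm\to z^\pm_{c+\delta_h}$ | same sign, same stage | $w_h$ |
| II | $z_c^-\to z_c^+$ | $k<r$ | $w_{k+1}+\dots+w_r$ |
| III | $z^-_{c-(b+1)\delta_k}\to z_c^-$ | $k\ge1$ | $w_k$ |
| IV | $z_c^+\to z^+_{c-b\delta_k}$ | $k\ge1$ | $w_k$ |

If $z_c^+$ exists but $z_c^-$ does not, the arrow III ends at $z_c^+$ instead. Its length is then $w_k+\dots+w_r$.

**5.2.1. Theorem.** *If $m\ge3$, or $t=s-1$, or $t\le2$, the stable lattices of $LT_t(\pi,s)$ are in bijection with the admissible functions on $\Gamma$.*

*Proof.* We verify the conditions of Lemma 5.1.4.

*(a)* If the level $c$ carries one constituent $z$, then $X_z=X_c$ by Lemma 4.2.1(3). Suppose that it carries two. Since $\nu'(z_c^+)>\nu'(z_c^-)$, (L3) shows that $N_{z_c^+}$ does not involve $z_c^-$. Lemmas 5.1.3 and 4.2.1(3) then force
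$$X_{z_c^+}=\vartheta_n\Lambda^{b-1}R_n,\qquad X_{z_c^-}=X_c .$$
This settles type II.

For type I, merge the last $e_{h-1}$ parts of $\alpha(c)$ that equal $m_{h-1}$. With $n'=n(c+\delta_h)$, this fixes $R_{n'}$ and sends $\vartheta_n$ to $\vartheta_{n'}$. So the image of $X_z$ contains $X_{z'}$.

For type III, merge the first $e_{k-1}(b+1)$ parts of the source weight into $b+1$ parts $m_k$. The image contains $\beta_1\cdots\beta_b\in X_c$. This vector spans $X_c$ if $n=b+1$, and is not divisible by $\vartheta_n$ otherwise. In both cases it generates $X_c$.

For type IV, split each of the first $b$ parts of $\alpha(c)$ into parts $m_{k-1}$. For one part, the scalar in Lemma 4.1.1 has valuation $w_k$. Modulo $\varpi$, this split therefore kills the monomials not involving the corresponding $\xi_i$. It replaces $\xi_i$ by a unit times the sum of the new basis vectors. Now $X_{z_c^+}$ contains
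$$y\,(\eta_2-\eta_n)\cdots(\eta_b-\eta_n),$$
with $y=\vartheta_n$ if $k<r$ and $y=\eta_1-\eta_n$ if $k=r$. The coefficient of $\xi_1\cdots\xi_b$ in this vector is nonzero. Its image is thus a nonzero multiple of the product of the $b$ block sums. That product lies in $X_{c-b\delta_k}$, so it generates the smallest nonzero stable subspace, which is the one attached to $z^+_{c-b\delta_k}$.

*(b)* For a set $A$ of indices, $\psi_A(c)=\sum_{h\in A}w_hc_h$ satisfies the inequalities of Theorem 3.2.1. So $\phi_A^\pm=\psi_A\circ c^\pm$ is an exponent. The function $\phi_A^+$ is constant on arrows II and IV, and $\phi_A^-$ is constant on arrows II and III.

Take two vertices with the same sign and stage, of levels $c$ and $c'$. Walk down from $c$ to $\min(c,c')$ and then up to $c'$, along arrows I. This walk is extremal for both $\phi_A^\pm$, where $A=\{h:c'_h>c_h\}$.

In general, name the two vertices $z,z'$ so that $z$ has the smaller stage. If the stages are equal, take $z$ of sign $+$ if possible.

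If $z$ has sign $+$, arrows II and IV lead from $z'$ to a vertex $z''$ with the sign and stage of $z$. Walk from $z$ to $z''$ as above, and then backwards to $z'$. This is extremal for some $\phi_A^+$.

Otherwise, go backwards from $z'$ along arrows II and III to a vertex with the sign and stage of $z$, and then walk to $z$ as above. This is extremal for some $\phi_A^-$. ∎

*Examples.* If $m\ge3$ and $m\nmid s$, then $\Gamma$ is the Hasse diagram of $\mathcal C_{t-1}$. The lattices of $LT_t(\pi,s)$ are then in bijection with those of $\mathrm{St}_{t-1}(\pi)$.

If $m=3$, $s=6$ and $t=5$, then $\Gamma$ consists of three paths of two arrows with common ends, and all lengths equal $w_1$. For $w_1=1$ there are ten isomorphism classes of lattices.

### 5.3. The case $m=2$ and $s\le2\ell$

By Theorems 3.2.1 and 5.2.1, we may assume that $2\le b\le s-3$. Then $\ell$ is odd. Put $w=v([2])$.

A level of stage $0$ is now a single integer $c<\ell$, and $n(c)=s-2c$. By (2), its constituents are
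$$z_{c,a}=\mathsf L(2^a1^{s-2c-2a})\otimes(B_1^c)^{(1)},\qquad 0\le a\le\min(b,\,s-2c-1-b),$$
with $a\equiv b\pmod 2$ if $s$ is odd. Call $z_{c,a}$ *negative* if $a\equiv b \pmod 2$, and *positive* otherwise.

There are further constituents exactly when $s$ is even and $s/2>b$. They are the vertices $z_*^\pm$ of §5.2 for the level $(s/2,0,\dots)$, which has stage $1$. Let $\Gamma$ have the arrows
$$z_{c,a}\to z_{c+1,a},\qquad z_{c,a}\to z_{c+1,a-2},\qquad z_{c,a}\to z_{c,a\pm1}\ \ (z_{c,a}\text{ negative}),$$
$$z_{s/2-b-1,\,b}\to z_*^-\to z_*^+\to z_{s/2-b,\,b-1}.$$
The second line has a single middle vertex when stage $1$ has a single constituent.

**5.3.1. Theorem.** *For $m=2$, $s\le2\ell$ and $3\le t\le s-2$, the stable lattices of $LT_t(\pi,s)$ are in bijection with the admissible functions on $\Gamma$.*

The lattices of §5.1 no longer suffice. Put $i_*=\lfloor(s-1)/2\rfloor-b$. Give $z_{c,a}$ the coordinates
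$$i=c-\lfloor(b-a)/2\rfloor,\qquad j=\lceil(b-a)/2\rceil,$$
and give $z_*^\pm$ the coordinates $(i_*+1,0)$.

*Proof of condition (a) of Lemma 5.1.4.* Choose a complement $U$ to the radical of $R_n$. Its dimension is $2h$ with $h<\ell$, so the Lefschetz decomposition holds:
$$\Lambda U=\bigoplus_{a+j\le h}\omega_U^jP^a(U),$$
where $\omega_U$ is the invariant $2$-vector and $P^a(U)$ is the primitive part in degree $a$. By (2), $P^a(U)$ is the weight space of $\mathsf L(2^a1^{n-2a})$ at $(1^n)$. These modules are therefore simple and distinct.

Under $\mathfrak{sp}(U)\subset\mathfrak g$, the space $X_c$ is $\Lambda^bU$ for $s$ odd, and $\Lambda^bU\oplus\vartheta_n\Lambda^{b-1}U$ for $s$ even. It is thus a multiplicity free sum of pieces $X_{c,a}\simeq P^a(U)$. By Lemma 5.1.3 and (W), a submodule involves $z_{c,a}$ if and only if it contains $X_{c,a}$. This holds for any choice of $U$.

To raise $c$, choose $U=U'\perp\langle\beta_{n-1},\beta'\rangle$, with $U'=\langle\beta_1,\dots,\beta_{2h-2}\rangle$ and $\omega_U=\omega_{U'}+\beta_{n-1}\beta'$. Merging the parts $n-1$ and $n$ fixes $U'$, kills $\beta_{n-1}$, and sends $\vartheta_n$ to $\vartheta_{n-2}$. The space $P^a(U)$ contains
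$$P^a(U')\quad\text{and}\quad\big(\omega_{U'}-(h-a+1)\beta_{n-1}\beta'\big)P^{a-2}(U').$$
So the image of $X_{c,a}$ contains $X_{c+1,a}$ and $X_{c+1,a-2}$.

For $s$ even, $\mathfrak g$ contains $\operatorname{Hom}(U,\mathbb F\vartheta_n)$, which acts by a contraction followed by multiplication by $\vartheta_n$. Write $\omega_U=\sum u_iu_i'$, and consider $\omega_U^ju_1\cdots u_a$ with $a+2j=b$.

- Contraction along $u'_{a+1}$ gives $\pm j\,\omega_U^{j-1}u_1\cdots u_{a+1}$. This yields the arrow to $z_{c,a+1}$.
- Contraction along $u_a$ gives $\pm(\sum_{i>a}u_iu_i')^ju_1\cdots u_{a-1}$. The $j$-th power of the lowering operator sends this to $\pm j!^2\binom{h-a}ju_1\cdots u_{a-1}\neq0$. This yields the arrow to $z_{c,a-1}$.

At stage $1$ the arguments of §5.2 apply, since $e_1=\ell\geq3$. For the incoming arrow, the primitive vector $\beta_2\beta_4\cdots\beta_{2b}$ merges to $\beta_1\cdots\beta_b$. For the outgoing arrow, the product of the block sums is proportional to $\beta_1\beta_3\cdots\beta_{2b-1}$, which lies in $\vartheta_{2b}P^{b-1}$. This proves (a).

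**5.3.2. Lemma.** *The functions $wi$ and $wj$ are exponents of stable lattices.*

*Proof.* In each weight put $\omega=\sum_{i<i'}\theta_i\theta_{i'}$. In the notation of Lemma 4.1.1, $\mu$ preserves $\omega$, and $\varsigma\omega=\omega-\theta_i\theta_{i+1}$. The split followed by multiplication by $\theta_i\theta_{i+1}$ kills the monomials involving $\xi'$. On the others it has the factor
$$[a][a']\binom{a+a'}a_Q=[a+a'][a+a'-1]\binom{a+a'-2}{a-1}_Q ,$$
which is divisible by $[2]$. Since $(\theta_i\theta_{i+1})^2=0$, the lattice $\tilde\Omega=\sum_{N\ge0}(\omega/[2])^N\Omega$ is stable. Moreover, multiplication by $\omega$ is $\bar{\mathbf S}$-linear on $\bar\Omega$. We compute the exponents of
$$L_0=\operatorname{pr}\tilde\Omega^b\supset\nabla'\qquad\text{and, for $s$ even,}\qquad L_1=\partial\tilde\Omega^{b+1}\supset\nabla .$$

The lattice $\tilde\Omega_\alpha$ depends only on $\omega$ modulo $[2]$, so we may drop the even parts of $\alpha$ from $\omega$. Let $o\le 2\ell$ be the number of odd parts. If $o=0$, then $\tilde\Omega_\alpha=\Omega_\alpha$. Otherwise we use the identity
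$$\sum_{i<i'}y_iy_{i'}=(y_1+y_2)(y_2+y_3+\cdots)+\sum_{3\le i<i'}y_iy_{i'},$$
which puts such a $2$-vector in standard symplectic form over $\mathbb Z$.

On $\operatorname{pr}F_\alpha\simeq F_\alpha/\theta$, eliminate one odd part. Then $\omega$ is congruent modulo $[2]$ to a standard $2$-vector $\omega_0$ with $\lfloor(o-1)/2\rfloor<\ell$ terms. Put $W_0^N=\omega_0^N\Lambda^{b-2N}(\operatorname{pr}F_\alpha)$.

For $s$ even, $o$ is even. Choose a symplectic basis of the odd coordinates with $\varepsilon(u_0)=1$ and all other vectors in $R_\alpha$. Then $\omega=u_0u_0'+\omega_1$, where $\omega_1$ has fewer than $\ell$ terms. For $N\geq1$, put
$$W_1^N=\partial(\omega^N\Omega_\alpha^{b+1-2N})=\omega_1^N\Lambda^{b-2N}R_\alpha+u_0'\,\omega_1^{N-1}\Lambda^{b+1-2N}R_\alpha .$$
The equality uses that $N\le (b+1)/2<\ell$ is a unit.

For $\iota=0,1$, the Lefschetz decomposition over $\mathcal O$ shows that the $W_\iota^N$ form a decreasing chain of direct summands. Also $L_\iota=\sum[2]^{-N}W_\iota^N$ in each weight, where $W_0^0=\nabla'$ and $W_1^0=\nabla$. Summed over the weights, $\bar W_\iota^N$ is a submodule, namely the image of $\bar\Omega^{b+\iota-2N}$. By comparison of characters,
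$$[L_\iota/W_\iota^0]=w\sum_{N\ge1}[\bar W_\iota^N].$$

For $N\ge1$, no constituent of stage $1$ occurs in $\bar W_\iota^N$, because its weights have $o=0$. If $z_{c,a}$ occurs, then $a\le b+\iota-2N$ by (2) and (3).

For $c=0$ the converse holds. In weight $(1^s)$ the vector $\bar\omega$ is killed by the $p_i$. For $s$ even, $\bar u_0'=\partial\bar\omega$ is therefore proportional to $\vartheta_s$. In all cases $\bar\omega$ induces a nonzero multiple of $\omega_U$. The weight space of $\bar W_\iota^N$ thus has the subquotient $\omega_U^N\Lambda^{b-2N}U$. For $s$ even it also has the subquotient $\omega_U^{N-\iota}\Lambda^{b-1-2(N-\iota)}U$. Together these contain $P^a(U)$ for every vertex $z_{0,a}$ with $a\le b+\iota-2N$.

By (a), exponents do not decrease along $z_{0,a}\to z_{1,a}\to\cdots$, and $\nu'$ is constant along these arrows. So the upper bound is attained for every $c$. At stage $0$ we obtain
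$$\phi_{L_0}=\nu'+w\lfloor(b-a)/2\rfloor,\qquad\phi_{L_1}=w\lceil(b-a)/2\rceil,$$
and at stage $1$ we obtain $\phi_{L_0}=\nu'$ and $\phi_{L_1}=0$. Hence $wi=\nu-\phi_{L_0}$. Finally, $wj$ is $\phi_{L_1}$ for $s$ even and $\phi_{L_0}$ for $s$ odd. ∎

*End of the proof of Theorem 5.3.1.* We verify (b). The negative and positive vertices fill the respective regions
$$\{i\le i_*,\ 0\le j\le \tfrac b2,\ i+j\ge0\},\qquad\{i\le i_*+1,\ 1\le j\le\tfrac{b+1}2,\ i+j\ge1\}.$$
The arrows of stage $0$ are the unit steps within one region and the unit steps from the first region to the second.

Within one region, join two points through their componentwise maximum. This walk is extremal for one of $0$, $wi$, $wj$, $\nu$.

From a negative vertex $(i_1,j_1)$ to a positive vertex $(i_2,j_2)$, first cross to the second region and then walk as above.

- If $j_2>j_1$, cross to $(i_1,j_1+1)$. The walk is extremal for $\nu$ if $i_2>i_1$, and for $\nu-wi$ otherwise.
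- If $j_2\le j_1$, cross to $(i_1+1,j_1)$. The walk is extremal for $\nu-wj$ if $i_2>i_1$, and for $\nu'$ otherwise.

From $z_*^\pm$ to a negative vertex, go backwards to $(i_*,0)$ and continue as above. This is extremal for $wj$. From a positive vertex to $z_*^\pm$, go to $(i_*+1,1)$ and then backwards. This is extremal for $wi$. The step from $z_*^+$ back to $z_*^-$ is extremal for $0$. ∎

### 5.4. Graphs of extensions

For $b=0$, let $\Gamma$ be the Hasse diagram of $\mathcal C_s$, with $\nu(c)=|c|$.

**5.4.1. Corollary.** *In the situations of Theorems 3.2.1, 5.2.1 and 5.3.1, let $L$ have exponent $\phi$. The non-split subquotients of length two of $\bar L$ correspond to the following arrows $z\to z'$ of $\Gamma$:*

- *those on which $\phi$ is constant, with subrepresentation $z'$ and quotient $z$;*
- *those on which $\nu-\phi$ is constant, with subrepresentation $z$ and quotient $z'$.*

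*In particular, the graph of extensions of Boyer's lattice, oriented from quotient to subrepresentation, is $\Gamma$.*

*Proof.* A set $A$ of constituents comes from a subrepresentation exactly when $\phi-1+\mathbf 1_A$ is admissible. This means that $A$ is closed under going forwards along arrows of the first kind and backwards along arrows of the second kind. The non-split subquotients of length two are the covering relations of the resulting order.

The function $\phi$ is constant under moves of the first kind and strictly decreases under moves of the second kind. So a move of the first kind can only be a composite of moves of that kind. Using $\nu-\phi$, the same holds for the second kind. It remains to see that no arrow of $\Gamma$ is a composite of others. This is clear for $b=0$.

In §5.2, the types I to IV change $(c^-,c^+)$ by $(\delta_h,\delta_h)$, $(0,0)$, $(0,\delta_k)$ and $(\delta_k,0)$. Inserting an arrow II, or replacing I by III and IV, would change the sign of an end. In §5.3, every arrow except $z_*^-\to z_*^+$ raises $i+j$ by one, and that arrow lies in no triangle. ∎

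### 5.5. Outside the multiplicity free range

**5.5.1. Proposition.** *Suppose that a constituent $z$ has multiplicity $N\ge2$ in the reduction of $LT_t(\pi,s)$. This happens for some $t$ whenever $m=2$ and $s>2\ell$. After enlarging $E$, there are a stable lattice $L$ and pairwise non-isomorphic stable lattices $L_x\supset L$, indexed by $x\in\mathbb P^{N-1}(\mathbb F)$, with $L_x/L\simeq z$ for all $x$.*

*Proof.* We use the classical construction of a lattice with semisimple reduction. Take a chain of $\mathbf S$-lattices $L_0\supset\dots\supset L_d=\varpi L_0$ with simple quotients. Over $E(\varpi^{1/d})$, put $L'=\sum\varpi^{-i/d}L_i$. The radical of $\mathbf S$ sends $L'$ into $L=\varpi^{1/d}L'$, so $L'/L$ is semisimple. The preimages of its simple submodules isomorphic to $z$ are distinct lattices of the same index. They are therefore not homothetic. We conclude by Theorem 2.2.1 and Corollary 4.3.2. ∎

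*Remark.* A comparable formula for all elliptic representations would solve a well-known open problem. Suppose $Q\equiv1\pmod\ell$, so that $\bar\pi\{1\}\simeq\bar\pi$. Each standard module with support in $\pi\{\mathbb Z\}$ then has the same reduction as one with juxtaposed segments, and the constituents of the latter are elliptic. The elliptic decomposition numbers thus determine those of every $\pi_\lambda$. By Theorem 2.2.1, they determine the whole decomposition matrix of the classical Schur algebra in characteristic $\ell$.
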